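\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Three disks that force pinwheel tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994 Radin found a finite set of topological disks which tile the plane only in infinitely many orientations. His set is very large. We show that three unmarked disks suffice, and that two tiles suffice when holes and disconnected tiles are admitted. The two tiles enforce the hierarchy of the Conway--Radin pinwheel, and the three disks that of a pinwheel with 13 pieces. In both cases a single shape is forced to occur with equidistributed orientations. Other sets of the same sizes force a number of orientations which grows at least linearly with the radius.
\end{abstract}

\section{Tile sets with infinitely many orientations}
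A \emph{tile} is a non-empty compact subset of the plane which is the closure of its interior. A \emph{tiling} by a finite set of tiles is a covering of the plane by isometric copies with disjoint interiors. Reflections are permitted, and tiles carry no markings. The \emph{orientation} of a copy $g(T)$ is the linear part of $g$, an element of $O(2)$. A tile set \emph{forces infinitely many orientations} if it admits a tiling, and infinitely many orientations occur in each of its tilings. We ask how small such a set can be.

Let us recall what is known. If we only want to exclude periodicity, one tile is enough. Socolar and Taylor \cite{ST} found a disconnected example, and Smith, Myers, Kaplan and Goodman-Strauss \cite{SMKG} a polygon. As with the Penrose tiles, finitely many orientations are used.

The pinwheel substitution of Conway and Radin needs only one triangle, and it produces tilings with equidistributed orientations \cite{R2}. This property is called statistical circular symmetry \cite{F}. But the triangle does not force it, since it also tiles periodically. Radin \cite{R1} constructed matching rules for the pinwheel and so obtained the first tile set which forces infinitely many orientations. It consists of a large number of differently deformed triangles. See \cite{R3} for Conway's attempt to find simpler rules. The general theorem of Goodman-Strauss \cite{GS} also needs a separate tile for each marking.

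In work on undecidability, Ollinger \cite{O} encoded any set of Wang tiles by five polyominoes. This number was lowered to three polygons \cite{DL}, two polygons \cite{St}, and one disconnected polyomino \cite{DL2}. These constructions are tied to one grid, and their tilings have finitely many orientations. A pinwheel tiling contains infinitely many grids which meet at irrational angles. We know of no earlier small tile set for this situation.

We prove that \emph{three topological disks can force statistical circular symmetry} (Theorem \ref{three}), and that \emph{two tiles can force the hierarchy of the original pinwheel} (Theorem \ref{two}). The disks are bounded by segments and by arcs of circles and parabolas. The two tiles are a triangle with round holes and a finite union of round disks. We do not decide whether one tile, or two topological disks, can force infinitely many orientations.

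Both constructions simulate an arbitrary local rule on tilings by a right triangle. Section 2 provides two rules. One is taken from \cite{R1,GS}. The other is not hierarchical, and gives a proof of the bounds three and two for infinitely many orientations which is independent of those papers. The three disks are defined in Section 3, and their tilings are determined in Section 4. The idea of a wheel which selects a marking by its rotation, while a small tile covers the unused markings, is due to Demaine and Langerman \cite{DL}, cf. \cite{D}. Here the wheel has to work at points where several grids meet. Section 5 treats the set of two tiles.

\section{Local rules for triangle tilings}
We identify the plane with $\mathbb C$ and fix integers $p>q\ge1$. Let $\Delta$ be the triangle with vertices $p,0,qi$, and let $\zeta=p+qi$ and $\alpha=\arg\zeta$. The only roots of unity in $\mathbb Q(i)$ are $\pm1,\pm i$, and $\omega=\zeta/\bar\zeta=e^{2i\alpha}$ is not among them. So $\alpha/\pi$ is irrational.

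The integer points on the legs of $\Delta$ are its \emph{nodes}. They divide the boundary into \emph{edges}: the hypotenuse and $p+q$ unit edges. A \emph{$\Delta$-tiling} is a tiling by copies of $\Delta$ where each edge of a triangle is an edge of the same kind of another triangle. Two triangles with a common edge are \emph{neighbors}. Two triangles with a common hypotenuse form a \emph{face}, which is a rectangle or a convex kite.

The $R$-neighborhood of a triangle $t$ consists of the triangles reached from $t$ by crossing at most $R$ edges, with $t$ distinguished. For each $R$ there are finitely many, up to isometry. A \emph{local rule} is given by a finite set of labels, an integer $R\ge1$, and a list of labelled $R$-neighborhoods. It defines the set $X$ of $\Delta$-tilings which can be labelled so that every $R$-neighborhood is congruent to one in the list. We always assume $X\ne\emptyset$.

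\begin{Proposition}[Reduction to pairs]\label{pairs}\hfill\\
For each local rule there is a finite list of pairs of neighboring colored triangles, with two different colors in each pair, such that a $\Delta$-tiling belongs to $X$ if and only if it has a coloring in which all pairs of neighbors are congruent to listed pairs.
\end{Proposition}

Such colorings and pairs will be called \emph{legal}.\medskip

{\it Proof. } This is the usual block recoding. Consider all correctly labelled tilings. Add to each label a number between 1 and $p+q+2$, in all ways for which neighbors get different numbers. The color of a triangle is the congruence class of its labelled $R$-neighborhood. We list all pairs which occur.

Now take a $\Delta$-tiling with a legal coloring. As $\Delta$ has no symmetry, the color of $t$ determines a labelled patch $N(t)$ around $t$, and in particular a label for $t$. If $t'$ is a neighbor of $t$, then $N(t)$ and $N(t')$ are the neighborhoods of $t$ and $t'$ in one correctly labelled tiling. Hence $t'$ lies in $N(t)$, and the two patches agree on the $(R-1)$-neighborhood of $t'$. Induction on $j\le R$ shows that the true $j$-neighborhood of every $t$ is its $j$-neighborhood in $N(t)$. So the labelling is correct. \hfill$\Box$\medskip

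The \emph{$(p,q)$-pinwheel substitution} is defined as follows. The altitude cuts $|\zeta|\Delta$ into copies of $p\Delta$ and $q\Delta$. Parallels to their sides cut these into $p^2+q^2$ copies of $\Delta$. At the right angle of $p\Delta$, two of the copies form a rectangle, and we replace its diagonal by the other one. Iteration gives supertiles of level $k=1,2,\dots$. A pinwheel tiling is a tiling all of whose finite patches occur in supertiles. The case $(2,1)$ is that of Conway and Radin.

\begin{Proposition}[The pinwheel rule, after \cite{R1,GS,R2}]\label{pin}\hfill\\
There is a local rule with the following properties.
\begin{enumerate}
\item[a)] $X$ contains all pinwheel tilings. In each tiling of $X$ the triangles can be grouped into supertiles of level $k$, for every $k$.
\item[b)] In each tiling of $X$, the distribution of orientations within a circle of radius $L$ tends to Haar measure on $O(2)$ as $L\to\infty$, uniformly in the center.
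\end{enumerate}
\end{Proposition}

{\it Proof. } For $(2,1)$, assertion a) is Radin's theorem \cite{R1}. Goodman-Strauss \cite{GS} constructs finitely many labels and local matching conditions with property a) for every polygonal substitution whose vertices and edges are hereditary and whose pieces meet edge-to-edge. These assumptions hold when all nodes are counted as vertices. An inflated unit edge is the hypotenuse of one piece, the inflated hypotenuse consists of $p^2+q^2$ unit edges, and the pieces meet as in a $\Delta$-tiling. This also shows that pinwheel tilings are $\Delta$-tilings.

We recall why b) follows. Let $\mu$ be the distribution of orientations of the pieces of $|\zeta|\Delta$. Its support contains a reflection and an irrational rotation. So it generates a dense subgroup of $O(2)$. It lies in no coset of a proper closed normal subgroup, since these subgroups are contained in $SO(2)$. Under these two conditions, the convolution powers $\mu^{*k}$ converge to Haar measure \cite{KI}. The distribution in a supertile of level $k$ is a translate of $\mu^{*k}$. For fixed $k$, the supertiles which cross a circle of radius $L$ contain only $O(L)$ triangles. \hfill$\Box$\medskip

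Our second rule comes from parallel strips, each with its own grid. It may be compared with the twisted layers of the Schmitt--Conway--Danzer tile in space \cite{Da}.

\begin{Proposition}[The strip rule]\label{strip}\hfill\\
There are a local rule and constants $\gamma,L_0>0$ such that, in each tiling of $X$, every circle of radius $L\ge L_0$ encloses triangles of at least $\gamma L$ orientations.
\end{Proposition}

{\it Proof. } We first construct one tiling. Put $M=pq$. For $n\in\mathbb Z$ consider the square lattices
\[ \Gamma_n=M\omega^n\mathbb Z[i]\quad\mbox{and}\quad \Lambda_n=\zeta\Gamma_n=\bar\zeta\,\Gamma_{n+1}\subset\Gamma_n\cap\Gamma_{n+1}. \]
The squares of $\Lambda_n$ are called $n$-blocks. Each side of an $n$-block is the hypotenuse of a copy of $M\Delta$ inside the block, with legs on grid lines of $\Gamma_n$. The four copies do not overlap. They surround a square of side $M(p-q)$. The same holds with $\Gamma_{n+1}$ in place of $\Gamma_n$.

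Let $H$ be ten times the diameter of a block. We form a union $U_n$ of $n$-blocks which contains all blocks above the line ${\rm Im}\,z=nH$ and no block below it. The blocks which cross the line are ordered by the real parts of their centers. Each causes an error of area: its part below the line counts positively if the block is taken, and its part above counts negatively if it is not. Deciding one block after another, in both directions, we keep all partial sums of errors within the area of a block.

Let $Y_n$ be the closure of $U_{n-1}\setminus U_n$. Along each block side in the boundary of $Y_n$, remove from $Y_n$ the copy of $M\Delta$ with legs on grid lines of $\Gamma_n$. These copies do not overlap. The rest is bounded by grid lines, so it is a union of squares of $\Gamma_n$. Cut these squares into $p\times q$ rectangles and halve the rectangles. Cut each $M\Delta$ into $M^2$ triangles by parallels to its sides. All nodes of the triangles in $Y_n$ lie in $\omega^n\mathbb Z[i]$, and each block side between $Y_n$ and $Y_{n+1}$ carries $M$ hypotenuses from either side. Thus we have a $\Delta$-tiling.

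Enumerate the triangles of $Y_n$ as $t_{n,j}$, $j\in\mathbb Z$, by the real parts of their centroids, where $t_{n,0}$ is the first with non-negative real part. By the choice of the $U_n$, the part of $Y_n$ between the lines ${\rm Re}\,z=0$ and ${\rm Re}\,z=x$ has area $H|x|+O(1)$. Hence the centroid of $t_{n,j}$ is
\[ \frac{pq}{2H}\,j+inH+O(1), \]
uniformly in $n$ and $j$. So the bijection $\tau(t_{n,j})=t_{n+1,j}$ moves triangles by a bounded distance, and $\tau(t)$ lies in the $R$-neighborhood of $t$ for some fixed $R$. Label $t$ by the positions of $\tau(t)$ and $\tau^{-1}(t)$ relative to $t$. There are finitely many labels. Our rule lists the $R$-neighborhoods of this tiling.

In any tiling which obeys the rule, the labels again define mutually inverse maps $\tau,\tau^{-1}$ with bounded displacement. If $\varphi(t)$ denotes the direction of the legs of $t$ modulo $\pi/2$, then
\[ \varphi(\tau t)-\varphi(t)=\varphi(t)-\varphi(\tau^{-1}t)=\pm2\alpha . \]
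The minus sign belongs to reflected neighborhoods. The difference is constant along an orbit of $\tau$. So $t,\tau t,\dots,\tau^jt$ have different orientations, and they lie within distance $O(j)$ of $t$. \hfill$\Box$

\section{Definition and geometry of the three disks}
In this and the next section $p=3$ and $q=2$, and a local rule is fixed. We direct and number the five unit edges of $\Delta$ along the path $3,2,1,0,i,2i$, and carry this over to all copies of $\Delta$. Every node has distance at least $2/\sqrt{13}>\frac12$ from the sides of $\Delta$ which do not contain it. This is the reason for the choice of $p$ and $q$.

{\it Stars. } Consider a $\Delta$-tiling with a legal coloring $\kappa$. Give each face $f$ a number $\nu(f)$ from a fixed finite set, so that different faces adjacent to the same face get different numbers. The \emph{type} of $f$ consists of $\nu(f)$ and the set of triples $(\kappa(t),j,\nu(f'))$, where $t$ is a half of $f$, $1\le j\le5$, and $f'$ is the face across the $j$th unit edge of $t$. The $j$th unit edges of the two halves are not collinear. Since faces are convex, they cannot both belong to $f'$. So the last two entries of a triple determine the first.

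Enumerate all possible types by $1,\dots,C$. For a face of type $n$, put $c(t)=n$ on both halves if it is a rectangle. If it is a kite, put $c(t)=n$ on one half and $c(t)=-n$ on the other. We have shown:
\begin{equation}\label{det}
\mbox{if $t'$ lies across the $j$th unit edge of $t$, then $j,c(t),c(t')$ determine $\kappa(t)$.}
\end{equation}
The \emph{star} of a node consists of the triangles around it, with their values $\kappa$ and $c$. Taking all tilings of $X$ and all the above choices, we get finitely many stars up to isometry. Let $S_1,\dots,S_K$ be representatives with center 0. We may assume $K\ge2$, repeating a star if necessary.

{\it Directions. } We consider angles in the rational vector space $V=\mathbb R/(\mathbb Q\pi+\mathbb Q\alpha)$. All edge directions of $S_\ell$ have the same class $\varphi_\ell\in V$. For each triangle of each $S_\ell$ we choose a \emph{probe}, a direction which points from 0 into its interior. Since $\mathbb Q\pi+\mathbb Q\alpha$ is countable, we can rotate the stars and choose the probes so that the $\varphi_\ell$ and the classes of the probes are linearly independent. Let $E\subset V$ be the set of these classes. Let $A$ be the set of all probes and all directions of unit edges from 0 in $S_1,\dots,S_K$.

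For each triangle $t$ of each $S_\ell$, take the directions of $A$ which point from 0 into the interior of $t$, and transfer them by the isometry $t\to\Delta$. This gives finitely many \emph{pocket directions} at the nodes of $\Delta$, and hence of every copy of $\Delta$.

\begin{Proposition}[The set $A$ recognizes the stars]\label{dir}\hfill\\
Let 0 be a node of a $\Delta$-tiling. Suppose that every direction in $A$ is the direction of a unit edge from 0, or a pocket direction at 0 of a triangle of the tiling. Then the triangles around 0 are those of some $S_\ell$, in the same position.
\end{Proposition}

{\it Proof. } Let $\varphi\in V$ be the class of the edge directions at 0. By assumption, each $a\in E$ satisfies an equation
\begin{equation}\label{ang}
a-\varphi=\pm(b-\varphi_m)\quad\mbox{with } b\in E,\ 1\le m\le K .
\end{equation}
For an edge direction take $b=\varphi_m$. Thus $\varphi$ is a combination of at most three elements of $E$. As $E$ has at least six elements, we can choose $a$ different from these. Then $a$ has coefficient 1 on the left of \eqref{ang}, so the right side is $a-b'$ with $b'\in E$. Hence $\varphi\in E$. The difference of two distinct probes does not have the form \eqref{ang}, so $\varphi=\varphi_\ell$ for some $\ell$.

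Let $\psi$ be the probe of a triangle $t$ of $S_\ell$. Its class is not $\varphi$, so it is a pocket direction of a triangle $t^*$ of the tiling. This means that $\psi=h(b)$, where $b\in A$ points into a triangle $t'$ of some $S_m$, and $h$ is a linear isometry with $h(t')=t^*$. In $V$ we get $\psi-\varphi_\ell=\pm(b-\varphi_m)$, with the plus sign for a rotation and the minus sign for a reflection. By independence, the sign is plus, $b=\psi$ and $m=\ell$. So $h$ is the identity and $t^*=t'=t$. Therefore all triangles of $S_\ell$ occur in the tiling, and they fill the angle around 0. \hfill$\Box$\medskip

{\it The bead. } A \emph{hub} is a round disk of radius $r=\frac1{10}$. For small $\varepsilon>0$ put $d=\frac74\varepsilon+\sqrt{r^2-\varepsilon^2/4}$ and
\[ B=\{x+iy:\ |x|\le\varepsilon,\ \ 0\le y\le2\varepsilon-x^2/\varepsilon,\ \ |x+iy-id|\ge r\}. \]
This is the \emph{bead}. Its boundary consists of the base $[-\varepsilon,\varepsilon]$, two vertical sides of length $\varepsilon$, two arcs of one parabola over $\varepsilon/2\le|x|\le\varepsilon$, and a concave circular arc between them. A copy of $B$ is determined by its parabola. There are arbitrarily small $\varepsilon$ for which
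\[ N=\frac{1-2d}{4\varepsilon} \]
is an integer larger than $C$. We use only such $\varepsilon$.

Along the positive real axis we arrange beads as follows. The \emph{foot} is the bead with base $[d-i\varepsilon,d+i\varepsilon]$ whose circular arc lies on $|z|=r$. On either side of the axis, the \emph{row} of length $n$ consists of the beads with bases $[d+2j\varepsilon,d+2(j+1)\varepsilon]$, $0\le j<n$. The foot with one row on each side is a \emph{spoke}. The two rows may differ in length. We use the same terms for any other ray. The \emph{lane} of a unit edge consists of the feet at its two ends and a row of length $2N$ on each side. Since $2d+4N\varepsilon=1$, the rows fit exactly between the feet.

{\it The frame. } Remove from $\Delta$ the hubs centered at the nodes, the lanes of the unit edges, and for each pocket direction a \emph{pocket}, which is a spoke with two rows of length $N+C$. The closure of the rest is the \emph{frame} $F$. The positions of the beads in these lanes and pockets which overlap $\Delta$ are the \emph{places} of $F$. The foot of a lane lies half outside $\Delta$ and has one parabolic arc on the boundary of $F$. All other places have both parabolic arcs on that boundary. The arcs of $\partial F$ on the hubs are the \emph{sockets}.

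{\it The wheel. } The \emph{wheel} $W$ is the hub with center 0, together with one spoke for each direction in $A$. For a probe, both rows have length $N$. For a unit edge of $S_\ell$, the row on the side of the adjacent triangle $t$ has length
\begin{equation}\label{row}
\begin{array}{ll}
N+c(t)&\mbox{if the edge, as directed in $t$, starts at 0},\\
N-c(t)&\mbox{if it ends at 0}.
\end{array}
\end{equation}
Different stars have no edge direction in common, so $W$ is well defined.

\begin{Proposition}[Topology of the tiles]\label{disks}\hfill\\
For small $\varepsilon$, the tiles $B,W$ and $F$ are closed topological disks.
\end{Proposition}

{\it Proof. } The bead is the region under the graph of a positive continuous function. Each spoke is a disk, as its beads are attached one after another along single arcs. It meets its hub in one arc and lies within distance $O(\varepsilon)$ of the part of its ray between the distances $r$ and $\frac12$. So the spokes of $W$ are disjoint for small $\varepsilon$, and $W$ is a disk.

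Removing hubs and lanes from $\Delta$ replaces the two legs by one simple arc with ends on the hypotenuse. A disk remains. For a pocket direction, the part of the ray between $r$ and $\frac12$ lies in the interior of $\Delta$ and misses the other hubs. These segments are pairwise disjoint. Indeed, segments from different nodes could only meet in the midpoint of a unit edge, which is not an interior point. So for small $\varepsilon$ the pockets are disjoint, and each meets the boundary of the remaining disk in just one arc, on its own hub. Their removal leaves a disk. \hfill$\Box$

\section{The tilings by three disks}
Every copy of $F$ comes with a copy of $\Delta$, which we call its triangle.

\begin{Theorem}[Three disks enforce any local rule]\label{three}\hfill\\
Let $p=3$, $q=2$, and let $F,W,B$ be the disks constructed from a local rule.
\begin{enumerate}
\item[a)] Every tiling in $X$ consists of the triangles of a tiling by $F,W,B$.
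\item[b)] For every tiling by $F,W,B$, the triangles form a tiling in $X$.
\item[c)] So three topological disks force infinitely many orientations. With the pinwheel rule, the orientations of the frames are equidistributed in $O(2)$ in every tiling. With the strip rule, every circle of large radius $L$ encloses frames of at least $\gamma L$ orientations.
\end{enumerate}
\end{Theorem}

{\it Proof. } a) Choose $\kappa$ and $c$ as in Section 3. The frames of the triangles, the hubs at the nodes and the beads in all places tile the plane. For each node take an isometry $g$ which maps some $S_\ell$ onto its star. The spokes of $g(W)$ which come from edges of $S_\ell$ lie in lanes. Every other direction of $A$ has a class different from $\varphi_\ell$. So it points into the interior of a triangle, and its spoke lies in a pocket. Thus $g(W)$ is the union of a hub and some of the beads. By \eqref{row}, the wheels at the two ends of a unit edge of $t$ use $N+c(t)$ and $N-c(t)$ of the $2N$ beads in the row inside $t$. So the wheels do not overlap.

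b) Take any tiling by $F,W,B$, and cut the wheels into hubs and beads. The resulting tiling is locally finite, so each boundary point of a tile lies on another tile. Distinct lines, circles and parabolas meet in finitely many points. Hence, apart from finitely many points, a boundary arc of a tile is bordered by arcs of the same curve, which belong to tiles on the other side. We proceed in five steps.

{\it Step 1: beads. } Beads lie on the convex side of their parabolic arcs, and frames on the other side. Since the parabola determines the bead, every place of every frame is occupied by a bead. Likewise each parabolic arc of a bead is bordered by a frame, and the bead occupies a place of that frame.

{\it Step 2: hubs. } Convex circular arcs occur on hubs, and on frames along the places in rows. The latter are already bordered by beads, by Step 1. So sockets are bordered by hubs, and every node of a triangle is the center of a hub. Conversely, a hub is bordered by sockets and beads. Such a bead is not in a row, since its circular arc would then lie on a frame. So it is a foot, and the center of the hub is a node. In particular, the tiling contains frames.

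{\it Step 3: the triangles form a $\Delta$-tiling. } Let $e$ be a unit edge of a triangle $t$. A foot of its lane has one parabolic arc on the frame of $t$ and one outside $t$. The second arc is bordered by the frame of another triangle $t'$. The bead occupies a place of that frame, with only one parabolic arc on its boundary. So it is the foot of a lane of $t'$. As a foot determines its ray, $e$ is a unit edge of $t'$, and $t'$ lies on the other side.

Now consider the hub at a node $v$. With finitely many exceptions, a point of its boundary circle lies on a socket or on one of the two symmetric halves of a foot. Assign the point to the frame which contains the socket, or which borders the parabolic arc of that half. By Steps 1 and 2, this frame has a node at $v$, and the points assigned to any such frame are those in the angle of its triangle at $v$. Hence these angles fill $2\pi$ without overlap. Where an angle is bounded by a unit edge, the adjacent angle is bounded by the same unit edge. So a hypotenuse is adjacent to a hypotenuse. They have the same end $v$, direction and length, and they coincide.

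Glue the triangles along their common edges, and take a connected component. This is a complete flat surface with angle $2\pi$ at every node. Its natural map to the plane is a local isometry, hence a covering, and hence bijective. So the triangles of the component form a $\Delta$-tiling. Their frames, hubs and beads cover the plane, and there are no other tiles.

{\it Step 4: the wheels select stars. } We restore the wheels. There is one at each node $v$. The feet of its spokes border the hub, so by Step 2 they are feet of lanes or pockets at $v$. By Proposition \ref{dir}, the isometry which places the wheel maps the triangles of some $S_\ell$ onto the triangles around $v$. This gives values $\kappa_v(t)$ and $c_v(t)$ for all triangles $t$ with node $v$.

{\it Step 5: the stars agree. } Let a unit edge of $t$ be directed from $u$ to $v$. The wheels at $u$ and $v$ do not overlap in the row inside $t$. By \eqref{row},
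\[ (N+c_u(t))+(N-c_v(t))\le2N,\quad\mbox{that is,}\quad c_u(t)\le c_v(t). \]
So the values do not decrease along the six nodes of $t$. Now let $u$ and $v$ be the first and last node of $t$, and let $t'$ be the other half of the face. Both triangles belong to the stars at $u$ and $v$. If the face is a rectangle, the path of $t'$ runs from $v$ to $u$, and
\[ c_v(t)=c_v(t')\le c_u(t')=c_u(t). \]
If it is a kite, the path of $t'$ runs from $u$ to $v$, and
\[ c_v(t)=-c_v(t')\le-c_u(t')=c_u(t). \]
In either case all six nodes give $t$ the same value $c(t)$. By \eqref{det}, the two ends of each unit edge of $t$ give it the same color. So we have a well-defined coloring $\kappa$. Every pair of neighbors is contained in a star, and is therefore legal. By Proposition \ref{pairs}, the tiling belongs to $X$.

c) This follows from a), b) and Propositions \ref{pin} and \ref{strip}. \hfill$\Box$

\section{The second tile set}
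When tiles need not be disks, one small tile can do the work of both wheel and bead. There is no restriction on the triangle now.

\begin{Theorem}[Two tiles enforce any local rule]\label{two}\hfill\\
For all $p>q\ge1$ and every local rule there are a connected tile $P$, obtained from $\Delta$ by removing finitely many round disks and half-disks, and a finite union $Q$ of round disks, with the following properties.
\begin{enumerate}
\item[a)] In every tiling by $P$ and $Q$, the triangles of the copies of $P$ form a tiling in $X$. Every tiling in $X$ arises in this way.
\item[b)] So two tiles force infinitely many orientations. With the pinwheel rule for $(2,1)$ they admit all Conway--Radin tilings, and every tiling has the pinwheel hierarchy and equidistributed orientations of $P$. With the strip rule, every circle of large radius $L$ encloses at least $\gamma L$ orientations of $P$.
\end{enumerate}
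\end{Theorem}

{\it Proof. } We need only prove a). First we express legality as a covering condition.

{\it Sites. } On each edge mark $2m$ equally spaced \emph{sites}, symmetrically about the midpoint. The spacing is $\eta=1/(20m)$ on unit edges and $2\eta$ on the hypotenuse. Consider the congruence classes of legal pairs with a distinguished common edge $e$. In a representative of each class, divide the sites of $e$ into two sets of size $m$, and give one to each triangle as its \emph{code} on $e$. For large $m$ we can arrange that all codes and their reversals are distinct as subsets of $\{1,\dots,2m\}$. The two colors of a pair differ, so the pair has no symmetry, and the codes carry over uniquely to congruent pairs.

A \emph{state} is a color of $\Delta$ together with colored neighbors on all edges, as they occur in some legal coloring. Let $1,\dots,K$ be the states. The codes of $\Delta$ in state $\ell$ form a set $Z_\ell$ of $k=m(p+q+1)$ sites. We claim:
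\begin{quote}
$(*)$ A $\Delta$-tiling belongs to $X$ if and only if its triangles can be given states so that every site is covered by exactly one of the corresponding copies of the sets $Z_\ell$.
\end{quote}
A legal coloring gives such states. Conversely, suppose that the states of $t$ and $t'$ have complementary codes on their common edge $e$. By the choice of codes, these come from the two triangles of one representative, by isometries which agree on its distinguished edge. Since $t$ and $t'$ lie on opposite sides of $e$, the isometries are equal. So the colors of $t,t'$ form a legal pair, and Proposition \ref{pairs} proves $(*)$.

{\it The tiles. } We shall choose small numbers $s,\delta,\rho$ in this order. The tile $Q$ consists of a disk of radius $2\rho$ at 0, the \emph{head}, and $k$ disks of radius $\rho$ at
\[ \delta,\ 2\delta,\ \dots,\ (k-1)\delta\quad\mbox{and}\quad is . \]
The last one is the \emph{tip}. Reflection in the real axis moves only the tip.

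Fix an interior point $o$ of $\Delta$ and distinct unit vectors $u_1,\dots,u_K$, no two opposite. The copies $o+u_\ell Q$ are the $K$ positions of the \emph{selector}. The centers of the small disks of $o+u_\ell Q$ are the \emph{terminals} of state $\ell$. Pair these $k$ terminals with the $k$ sites of $Z_\ell$, and join each terminal to its site by a polygonal path with steps of length $2s$. On each step we place a \emph{switch}. It consists of two copies of $Q$ which have their head at the midpoint of the step and differ only in their tips, which lie at the two ends of the step.

We require that all centers just described, except the sites, are interior points of $\Delta$, and that there are no coincidences besides the prescribed ones. No $o-isu_\ell$ shall be a center. Finally, the only centers at distance $\delta$ from a head shall be those of the first small disks of its own selector or switch.

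To arrange this, first let $\delta=0$. For small $s$, take as each path a zigzag along the straight segment, with the least even number of steps whose total length exceeds that of the segment. Its angle with the segment tends to 0 with $s$, so its inner vertices lie in the interior of $\Delta$. Any three consecutive steps can be flexed with their outer ends fixed, and this moves their two inner vertices and all three midpoints. By small flexes, one path after another, we make all inner vertices and midpoints different from each other and from $o$ and $o\pm isu_\ell$. Consecutive steps are not collinear. So a small displacement of the start of a path can be compensated by moving its second vertex. All requirements then hold for small $\delta>0$. We also take $\delta$ smaller than the distance from the heads to $\partial\Delta$.

Choose $\rho$ so small that disks with different centers are disjoint, that those at sites meet $\Delta$ in half-disks, and that the others lie in the interior of $\Delta$. Removing all these open disks from $\Delta$ gives $P$.

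{\it The tilings. } In a tiling by $P$ and $Q$, convex circular arcs belong to copies of $Q$ and concave ones to copies of $P$. As in Section 4, each hole and half-hole of $P$ is filled by a disk with the same center and radius, and each disk fills one hole or two opposite half-holes. Hence the triangles tile the plane, and a site of a triangle is also a site of the triangle on the other side. Suppose that edges $e$ of $t$ and $e'$ of $t'$ share a site. All sites of $e$ are within $6m\eta<\frac12$ of the midpoint of $e'$. So they lie inside $e'$ and are sites of $e'$, and conversely. Thus $e$ and $e'$ have the same midpoint and spacing, and they coincide. We have a $\Delta$-tiling.

Each large hole contains a head, and each head lies in a large hole. The first small disk of that copy of $Q$ lies in a hole at distance $\delta$, and its tip lies in a hole as well. By our requirements, the copy is in one of the positions of the selector or switch. So each triangle has a selector in some position $\ell$ and one copy on each switch, and there are no other copies of $Q$.

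The selector covers the terminals of state $\ell$. On the paths which start there, the first tip must point forward, hence also the second, and so on. The last tip covers the site. A terminal of any other state can be covered only by the first switch of its path. Then all tips of that path point backward, and the path does not cover its site. So the sites covered from this triangle are exactly those of $Z_\ell$. By $(*)$, the tiling belongs to $X$.

Conversely, for a tiling in $X$ choose states by $(*)$, and set selectors and switches as just described. Then every hole, and every pair of opposite half-holes, is filled exactly once. \hfill$\Box$

\end{document}
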